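\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsd}{\boldsymbol{d}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\bstheta}{\boldsymbol{\theta}}
\newcommand{\rd}{\,\mathrm{d}}

\title{An elementary proof of the $\mathcal{L}_q$ discrepancy bounds for order two digital sequences over $\mathbb{F}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

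\begin{document}
\maketitle

\begin{abstract}
Dick constructed a digital sequence in $[0,1)^{\NN}$ whose first $N=2^{m_1}+\cdots+2^{m_r}\ge2$ points, projected onto the first $s$ coordinates, have $\LL_q$ discrepancy at most
\[
C_{q,s}\,\frac{r^{3/2-1/q}}{N}\sqrt{\sum_{v=1}^r m_v^{s-1}}
\]
for every $s\ge1$ and every even $q\ge2$. We give a short self-contained proof, which works for all real $q\ge2$ and has $r^{1/2}$ in place of $r^{3/2-1/q}$. The same argument gives the optimal order $(\log N)^{s/2}/N$ of Dick, Hinrichs, Markhasin and Pillichshammer.

We show by counting digits that the unnormalized discrepancy function of an order two net with $2^m$ points is, up to a bounded error, a sum of $(m+1)^{s-1}$ uniformly bounded martingale differences. Walsh functions, dual nets and Littlewood--Paley theory are not needed.
\end{abstract}

\section{Introduction}

Let $\cP$ consist of $N$ points of $[0,1)^s$, counted with multiplicity. For a bounded measurable function $f$ put
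\[
\Delta(f)=\sum_{\bsx\in\cP}f(\bsx)-N\int_{[0,1)^s}f(\bsx)\rd\bsx .
\]
For a set $A$ we abbreviate $\Delta(1_A)$ to $\Delta(A)$, and we call $A$ \emph{fair} for $\cP$ if $\Delta(A)=0$. The discrepancy function and the $\LL_q$ discrepancy of $\cP$ are
\[
D(\cP;\bstheta)=\Delta\bigl([\bszero,\bstheta)\bigr),\qquad
\LL_q(\cP)=\frac1N\,\|D(\cP;\cdot)\|_q ,
\]
where $[\bszero,\bstheta)=\prod_{j=1}^s[0,\theta_j)$ and $\|\cdot\|_q$ is the $\LL_q$ norm on the unit cube. Dick \cite{D14} found a single explicit sequence which attains the smallest possible order of $\LL_q$ at every $N=2^m$, in all dimensions and for all $2\le q<\infty$. Our purpose is to give a simple proof of his theorem.

\subsection{The results}

We use $\NN=\{1,2,\ldots\}$ and $\NN_0=\NN\cup\{0\}$. The constant implied by $\ll$ depends only on the parameters in the subscript. Given a sequence $\cS=(\bsx_0,\bsx_1,\ldots)$ in $[0,1)^{\NN}$, we denote by $\cS_s$ its projection onto the first $s$ coordinates and by $\cP_{N,s}$ the first $N$ points of $\cS_s$.

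\begin{theorem}\label{thm1}
Let $\cS$ be the explicit sequence of Construction~\ref{con}. Let $s\ge1$, let $2\le q<\infty$, and let $N=2^{m_1}+\cdots+2^{m_r}\ge2$ with $m_1>\cdots>m_r\ge0$. Then
\begin{equation}\label{main1}
\LL_q(\cP_{N,s})\ll_s q^{(s-1)/2}\,\frac{r^{1/2}}{N}\sqrt{\sum_{v=1}^r m_v^{s-1}} .
\end{equation}
In particular $\LL_q(\cP_{2^m,s})\ll_{q,s}m^{(s-1)/2}2^{-m}$ for $m\ge1$. Moreover,
\begin{equation}\label{main2}
\LL_q(\cP_{N,s})\ll_s\frac{(q\log N)^{s/2}}{N}.
\end{equation}
\end{theorem}

Since $1/2\le 3/2-1/q$, the bound \eqref{main1} contains \cite[Theorem~1.1]{D14}, and the sequence is the one used there. The bound \eqref{main2} contains the main theorem of \cite{DHMP}. We also recover \cite[Corollary~1.2]{D14}.

\begin{corollary}\label{cor1}
For $N\ge2$ let $\widehat{\cP}_N=\{(n/N,\bsx_n):0\le n<N\}\subset[0,1)^{\NN}$, and let $\widehat{\cP}_{N,s}$ be its projection onto the first $s$ coordinates. For all $s\ge1$ and $2\le q<\infty$,
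\[
\LL_q(\widehat{\cP}_{N,s})\ll_s\frac{(q\log N)^{(s-1)/2}}{N}.
\]
\end{corollary}

What is new here is the proof, rather than the bounds. It is given in full, and it does not rely on any of the results cited below.

\subsection{Literature review}

Roth \cite{R54} proved that $\LL_2(\cP)\gg_s(\log N)^{(s-1)/2}/N$ for every set of $N$ points. Pro{\u\i}nov \cite{P86} proved that, for every sequence, the exponent can be raised to $s/2$ for infinitely many $N$. So the case $N=2^m$ of \eqref{main1}, the bound \eqref{main2} and Corollary~\ref{cor1} all have the best possible order in $N$. Point sets of optimal order in arbitrary dimension were first obtained by averaging, by Roth \cite{R80} for $q=2$ and by Chen \cite{C80} for all finite $q$. Explicit ones, over prime fields whose size grows with $s$ and $q$, are due to Chen and Skriganov \cite{CS02} and Skriganov \cite{S06}. Dick and Pillichshammer \cite{DP14} treated $q=2$ with higher order sequences over $\FF_2$. For recent results on the periodic discrepancy of such sequences see \cite{KNP}.

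The proof in \cite{D14} expands the discrepancy function in a Walsh series, applies a Littlewood--Paley inequality from \cite{S06}, and estimates $q$-fold products of sums over the dual net. The simplest earlier proof that we know is Markhasin's \cite{M15} for nets, extended to sequences by Dick, Hinrichs, Markhasin and Pillichshammer \cite{DHMP}. It uses Haar coefficients in all $s$ variables and has three parts:
\begin{itemize}
\item the multiparameter Littlewood--Paley inequality;
\item a bound for the coefficients of large boxes \cite[Lemma~5.9]{M15}, proved by returning to Walsh series and counting elements of the dual net;
\item separate bounds for empty and for occupied small boxes, followed by a summation over the scales.
\end{itemize}

Our proof differs in two ways. First, we expand in all variables but one, and only to depth $m$. It then suffices to bound every term by the same constant, so that large and small boxes need not be distinguished and no decay has to be proved. Second, we write each term as an average of discrepancies of sets defined by an initial string of digits and one further digit in each expanded coordinate. The order two condition speaks about exactly such sets, so the constant bound follows by counting (Lemmas~\ref{lem_exp} and~\ref{lem_count}). The terms are then added with the help of the binomial theorem (Lemma~\ref{lem_mom}).

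Several ingredients are borrowed. The functions in Lemma~\ref{lem_exp} are the usual hat functions, whose integration errors were linked to the Haar coefficients of the discrepancy function in \cite{HMOU}. Dick and Baldeaux \cite{DB09} described higher order nets by fair sets with prescribed digits. Leaving one coordinate unexpanded is familiar from the averaging proofs \cite{R80,C80}, and a pointwise bound in the last variable is used for the small boxes in \cite{DHMP2}. Skriganov \cite{S16} combined a truncated Rademacher expansion with Khinchin's inequality for randomly shifted nets. The growth $q^{(s-1)/2}$ for order two nets is due to Bilyk and Markhasin \cite{BM}. Lemma~\ref{lem_mom} is a standard consequence of Bonami's two-point inequality \cite{Bon}; see Rio \cite{Rio} for general martingales. Treating the index of a sequence as an extra coordinate goes back to Roth \cite{R54}.

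\subsection{Explicit construction of sequences}

For $x\in[0,1)$ we write $x=\sum_{i\ge1}\xi_i(x)2^{-i}$, with digits $\xi_i(x)\in\{0,1\}$ of which infinitely many are zero.

Let $C_1,C_2,\ldots\in\FF_2^{\NN\times\NN}$ be matrices in which every column has finitely many nonzero entries. They generate the \emph{digital sequence} $(\bsx_n)_{n\ge0}$ defined as follows: if $n=n_0+2n_1+\cdots$ in base $2$, then the $j$th coordinate of $\bsx_n$ has the digit vector $C_j(n_0,n_1,\ldots)^\top$.

The next construction is that of \cite{D14}. It applies the interlacing of \cite{D08} to the sequences of Niederreiter \cite{N88} and Tezuka \cite{T93}.

\begin{construction}\label{con}
List the irreducible polynomials $p_1=X,p_2,p_3,\ldots$ of $\FF_2[X]$, without repetition, in order of their degrees $e_1\le e_2\le\cdots$. For $h,u\in\NN$ write $u-1=(i-1)e_h+w$ with $0\le w<e_h$, and put
\[
g_{h,u}=\frac{X^{e_h-w-1}}{p_h^{\,i}} .
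\]
Row $2u-1$ of $C_j$ consists of the coefficients of $X^{-1},X^{-2},\ldots$ in the Laurent expansion of $g_{2j-1,u}$. Row $2u$ consists of those of $g_{2j,u}$. Let $\cS$ be the digital sequence generated by $C_1,C_2,\ldots$.
\end{construction}

The expansion of $g_{h,u}$ begins with $X^{-u}$, so column $\ell$ of $C_j$ vanishes below row $2\ell$.

\subsection{The essential property}

For a finite set $K\subset\NN$ let $\mu(K)$ be the sum of its two largest elements, or of all its elements if it has fewer than two. The following notion is from \cite{D08}.

\begin{definition}\label{def_seq}
Let $t\in\NN_0$. The digital sequence generated by $C_1,\ldots,C_s$ is an \emph{order $2$ digital $(t,s)$-sequence} if the following holds. Whenever $m\in\NN_0$ and $\mu(K_1)+\cdots+\mu(K_s)\le2m-t$, the rows of $C_j$ with index in $K_j$, for $1\le j\le s$, truncated to their first $m$ entries, are together linearly independent.
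\end{definition}

The next lemma is known \cite{N88,T93,D08}. We include the argument.

\begin{lemma}\label{lem_con}
For $\cS$ as in Construction~\ref{con}, $\cS_s$ is an order $2$ digital $(t,s)$-sequence with $t=2(e_1+\cdots+e_{2s})$.
\end{lemma}

\begin{proof}
A nonempty sum of the rows in question is the coefficient sequence of a sum $g$ of distinct fractions $g_{h,u}$. By the uniqueness of partial fractions, $g\ne0$. The denominator of $g_{h,u}$ is a power of $p_h$ of degree at most $u+e_h-1$. If this fraction belongs to row $\rho$, then $u=\lceil\rho/2\rceil$, so the degree is at most $\rho/2+e_h$. The largest odd and the largest even element of $K_j$ (read as $0$ if absent) add up to at most $\mu(K_j)$. Hence $g$ has a denominator of degree at most $\frac12\sum_j\mu(K_j)+t/2\le m$. The leading term of $g$ is therefore one of $X^{-1},\ldots,X^{-m}$.
\end{proof}

We use Definition~\ref{def_seq} only through its consequences for the following sets. Let $a,d\in\NN_0$. An \emph{$(a,d)$-cell} is a subset of $[0,1)$ obtained by prescribing the digits in positions $1,\ldots,a$ and, if $d\ge1$, in position $a+d$. It lies in a dyadic interval of length $2^{-a}$, and for $d=0$ it is such an interval. For $\bsa,\bsd\in\NN_0^k$, an \emph{$(\bsa,\bsd)$-cell} is a product of $(a_j,d_j)$-cells. We put $|\bsa|=a_1+\cdots+a_k$.

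\begin{definition}\label{def_bal}
Let $k,m,\tau\in\NN_0$. A set of $2^m$ points in $[0,1)^k\times[0,1)$ is \emph{$\tau$-balanced} if $E\times J$ is fair whenever $E$ is an $(\bsa,\bsd)$-cell, $J$ is a dyadic interval of length $2^{-b}$, and
\begin{equation}\label{bal}
|\bsa|+\tfrac12|\bsd|+b\le m-\tau .
\end{equation}
\end{definition}

\begin{lemma}\label{lem_bal}
Let $(\bsx_n)$ be an order $2$ digital $(t,s)$-sequence and let $\tau=\lceil t/2\rceil$. For all $m,\beta\in\NN_0$ the following sets are $\tau$-balanced:
\begin{enumerate}
\item[(i)] the block $\{\bsx_n:\beta2^m\le n<(\beta+1)2^m\}\subset[0,1)^s$;
\item[(ii)] the set $\{(\bsx_n,n2^{-m}):0\le n<2^m\}\subset[0,1)^{s+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that an $(\bsa,\bsd)$-cell $E\subset[0,1)^s$ with $|\bsa|+|\bsd|/2\le m-\tau$ is fair for every block of length $2^m$. Let $K_j$ be the set of positions prescribed in coordinate $j$, and let $\kappa=\sum_j\#K_j$. Since $\mu(K_j)\le2a_j+d_j$, Definition~\ref{def_seq} applies. On a block, the $\kappa$ digits of $\bsx_n$ in these positions are thus an affine function of $(n_0,\ldots,n_{m-1})\in\FF_2^m$ of rank $\kappa$. So $E$, which has volume $2^{-\kappa}$, contains $2^{m-\kappa}$ points of the block.

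Part (i) is the case $d_s=0$ of the claim. In (ii), the condition $n2^{-m}\in J$ selects a block of length $2^{m-b}$. By \eqref{bal} and the claim, $E$ is fair for that block, so $E\times J$ is fair for the set in (ii).
\end{proof}

\section{A bound on the $\LL_q$ discrepancy of balanced point sets}

All our results follow from one estimate, in which the last variable is held fixed.

\begin{theorem}\label{thm2}
Let $\cP$ be a $\tau$-balanced set of $2^m$ points in $[0,1)^{k+1}$, and let $q\ge2$ be an even integer. For every $z\in[0,1]$,
\[
\left(\int_{[0,1)^k}|D(\cP;\bsy,z)|^q\rd\bsy\right)^{1/q}\le 2^{\tau+1}\,4^k\,\bigl(q(m+1)\bigr)^{k/2}.
\]
\end{theorem}

For $k=0$ the left side means $|D(\cP;z)|$. We prove Theorem~\ref{thm2} in Section~\ref{sec_proof}. Together with Lemma~\ref{lem_con}, the next corollary gives Theorem~\ref{thm1}. It also contains \cite[Theorem~2.1]{D14}.

\begin{corollary}\label{cor2}
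The bounds \eqref{main1} and \eqref{main2} hold for every order $2$ digital $(t,s)$-sequence, with constants depending only on $s$ and $t$.
\end{corollary}

\begin{proof}
Rounding $q$ up to an even integer at most doubles it and does not decrease $\LL_q$. So let $q$ be even.

Split $\cP_{N,s}$ into consecutive blocks $\cQ_1,\ldots,\cQ_r$ of lengths $2^{m_1},\ldots,2^{m_r}$. Each starts at a multiple of its length, so it is balanced by Lemma~\ref{lem_bal}(i). Apply Theorem~\ref{thm2} with $k=s-1$ and integrate the $q$th power over $z$. Since $D(\cP_{N,s};\cdot)=\sum_vD(\cQ_v;\cdot)$, the triangle and Cauchy--Schwarz inequalities give
\[
N\LL_q(\cP_{N,s})\ll_{s,t}\sum_{v=1}^r\bigl(q(m_v+1)\bigr)^{(s-1)/2}
\le q^{(s-1)/2}r^{1/2}\sqrt{\sum_{v=1}^r(m_v+1)^{s-1}} .
\]
As $m_1\ge1$ and at most one $m_v$ is zero, the last sum is $\ll_s\sum_vm_v^{s-1}$. This proves \eqref{main1}.

For \eqref{main2} choose $m$ with $2^{m-1}<N\le2^m$, and let $\cP$ be the set in Lemma~\ref{lem_bal}(ii). Then $D(\cP_{N,s};\bsy)=D(\cP;\bsy,N2^{-m})$, and Theorem~\ref{thm2} with $k=s$ gives the result.
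\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $0<\theta\le1$ and $N'=\lceil N\theta\rceil$. We have $n/N<\theta$ exactly when $n<N'$, and $0\le N'-N\theta<1$. This settles the case $s=1$. For $s\ge2$ it shows that
\[
|D(\widehat{\cP}_{N,s};\theta,\bsy)-D(\cP_{N',s-1};\bsy)|\le1 .
\]
By \eqref{main2} we have $\|D(\cP_{N',s-1};\cdot)\|_q\ll_s(q\log N)^{(s-1)/2}$ for $2\le N'\le N$, and the same is trivially true for $N'=1$. Integrating over $\theta$ completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{thm2}}\label{sec_proof}

Subsection~\ref{sub_mom} contains the moment inequality that we need, and Subsection~\ref{sub_exp} the expansion of the characteristic function of an interval. Balancedness enters only in Subsection~\ref{sub_proof}.

\subsection{A moment inequality}\label{sub_mom}

We say that a function on $[0,1)^k$ has \emph{level $a$ in $y_j$} if it depends on $y_j$ only through the first $a$ digits and, when $a\ge1$, changes sign if the $a$th digit of $y_j$ is flipped. This property is preserved by linear combinations.

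\begin{lemma}\label{lem_mom}
For each $\bsa\in\{0,\ldots,m\}^k$ let $F_{\bsa}:[0,1)^k\to\mathbb{R}$ have level $a_j$ in $y_j$ for all $j$. Then, for even $q\ge2$,
\[
\Bigl\|\sum_{\bsa}F_{\bsa}\Bigr\|_q^2\le q^k\sum_{\bsa}\|F_{\bsa}\|_q^2 .
\]
\end{lemma}

\begin{proof}
Suppose that flipping a certain digit leaves $f$ unchanged and turns $g$ into $-g$. The flip preserves Lebesgue measure, so $\int f^{q-i}g^i=0$ for odd $i$. Also
\[
\binom{q}{2i}=\binom{q/2}{i}\prod_{l=1}^i\frac{q-2l+1}{2l-1}\le\binom{q/2}{i}q^i .
\]
The binomial theorem and H\"older's inequality therefore give
\[
\|f+g\|_q^q\le\sum_{i=0}^{q/2}\binom{q}{2i}\|f\|_q^{q-2i}\|g\|_q^{2i}\le\bigl(\|f\|_q^2+q\|g\|_q^2\bigr)^{q/2}.
\]
If $f_a$ has level $a$ in $y_j$ for $0\le a\le m$, we may take $f=f_0+\cdots+f_{a-1}$ and $g=f_a$ for $a=1,\ldots,m$ in turn. This yields $\|\sum_af_a\|_q^2\le q\sum_a\|f_a\|_q^2$. Apply this inequality to the $F_{\bsa}$ grouped by the value of $a_1$, then within each group according to $a_2$, and so on.
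\end{proof}

\subsection{The expansion of the characteristic function}\label{sub_exp}

For $y\in[0,1)$ let $I_a(y)$ be the dyadic interval of length $2^{-a}$ containing $y$. For $x\in[0,1)$ put
\[
M_a(x,y)=2^a\int_{I_a(y)}1_{[0,\theta)}(x)\rd\theta,\qquad
\varphi_0=M_0,\qquad\varphi_a=M_a-M_{a-1}\quad(a\ge1).
\]
Then $\varphi_0+\cdots+\varphi_m=M_m$ takes values in $[0,1]$, and
\begin{equation}\label{trunc}
M_m(x,y)=1_{[0,y)}(x)\quad\text{for }x\notin I_m(y).
\end{equation}

\begin{lemma}\label{lem_exp}
The function $\varphi_a(x,y)$ has level $a$ in $y$. For each fixed $y$ there are a sign and $(a,d)$-cells $E_d,E_d'$, $d\ge1$, such that
\[
\varphi_a(\cdot,y)=\pm\sum_{d=1}^\infty2^{-d}\,\frac{1_{E_d}+1_{E_d'}}{2}.
\]
\end{lemma}

\begin{proof}
We have $\varphi_0(x,y)=1-x=\sum_d2^{-d}(1-\xi_d(x))$, so for $a=0$ we take $E_d=E_d'=\{x:\xi_d(x)=0\}$.

Let $a\ge1$. Let $I$ and $I'$ be the left and right halves of $I_{a-1}(y)$, and let $A(x)$ and $A'(x)$ be the averages of $1_{[0,\theta)}(x)$ over $\theta\in I$ and over $\theta\in I'$. Then $M_{a-1}=(A+A')/2$, while $M_a$ is $A$ or $A'$ according as $\xi_a(y)$ is $0$ or $1$. Hence
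\[
\varphi_a(x,y)=(2\xi_a(y)-1)\,\frac{A'(x)-A(x)}{2}.
\]
As $A$ and $A'$ depend only on the first $a-1$ digits of $y$, this has level $a$ in $y$.

Let $\eta=\sum_d2^{-d}\xi_{a+d}(x)$ be the fractional part of $2^ax$. For $x\in I$ we have $A'=1$ and $A=1-\eta$. For $x\in I'$ we have $A'=1-\eta$ and $A=0$. For all other $x$ we have $A'=A$. Thus $A'-A=\eta\,1_I+(1-\eta)1_{I'}$, which is the required formula with
\[
E_d=\{x\in I:\xi_{a+d}(x)=1\},\qquad E_d'=\{x\in I':\xi_{a+d}(x)=0\}.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm2}}\label{sub_proof}

From now on $\cP$ and $z$ are as in Theorem~\ref{thm2}, and $\Delta$ refers to $\cP$. A dyadic box is a product of dyadic intervals. We first note that
\begin{equation}\label{box}
\text{a dyadic box of volume $2^{-\ell}$ contains at most $2^{\max(m-\ell,\tau)}$ points of $\cP$.}
\end{equation}
This is trivial if $m<\tau$. Otherwise the box lies in a dyadic box of volume $2^{-\min(\ell,m-\tau)}$, which is fair by the case $\bsd=\bszero$ of Definition~\ref{def_bal}.

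\begin{lemma}\label{lem_count}
Every $(\bsa,\bsd)$-cell $E\subset[0,1)^k$ satisfies
\[
|\Delta(E\times[0,z))|\le2^{\tau+1+|\bsd|/2}.
\]
\end{lemma}

\begin{proof}
Put $b=\max(0,\lfloor m-\tau-|\bsa|-|\bsd|/2\rfloor)$. Split $[0,z)$ into dyadic intervals $J$ of length $2^{-b}$ and a remainder $R$ contained in one such interval; if $b=0$, simply take $R=[0,z)$. The sets $E\times J$ are fair by \eqref{bal}. The set $E\times R$ lies in a dyadic box of volume $2^{-|\bsa|-b}$, and $m-|\bsa|-b\le\tau+1+|\bsd|/2$. By \eqref{box}, the number of points in $E\times R$ lies between $0$ and $2^{\tau+1+|\bsd|/2}$, and so does $2^m$ times its volume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For a function $f$ on $[0,1)^k$ let $\Delta_z(f)$ be the value of $\Delta$ at the function $f(\bsx)1_{[0,z)}(x_{k+1})$, so that $D(\cP;\bsy,z)=\Delta_z(1_{[\bszero,\bsy)})$. For $\bsa\in\{0,\ldots,m\}^k$ define
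\[
\Phi_{\bsa}(\bsx,\bsy)=\prod_{j=1}^k\varphi_{a_j}(x_j,y_j),\qquad
F_{\bsa}(\bsy)=\Delta_z\bigl(\Phi_{\bsa}(\cdot,\bsy)\bigr).
\]

We have $\sum_{\bsa}\Phi_{\bsa}(\bsx,\bsy)=\prod_jM_m(x_j,y_j)$. By \eqref{trunc}, this equals $1_{[\bszero,\bsy)}(\bsx)$ outside the $k$ slabs $x_j\in I_m(y_j)$, and inside them it differs from $1_{[\bszero,\bsy)}(\bsx)$ by at most $1$. Each slab has volume $2^{-m}$ and, by \eqref{box}, contains at most $2^\tau$ points. Hence
\begin{equation}\label{approx}
\Bigl|D(\cP;\bsy,z)-\sum_{\bsa}F_{\bsa}(\bsy)\Bigr|\le k(2^\tau+1)\le k\,2^{\tau+1}.
\end{equation}

Next multiply out the uniformly convergent series of Lemma~\ref{lem_exp}. This shows that, up to sign, $\Phi_{\bsa}(\cdot,\bsy)$ is a convex combination of characteristic functions of $(\bsa,\bsd)$-cells, in which the cells with a given $\bsd\in\NN^k$ have total weight $2^{-|\bsd|}$. By Lemma~\ref{lem_count},
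\begin{equation}\label{bounded}
|F_{\bsa}(\bsy)|\le\sum_{\bsd\in\NN^k}2^{-|\bsd|}\,2^{\tau+1+|\bsd|/2}=2^{\tau+1}(1+\sqrt2)^k .
\end{equation}

Finally, $F_{\bsa}$ has level $a_j$ in $y_j$ for all $j$, by Lemma~\ref{lem_exp} and the linearity of $\Delta_z$. There are $(m+1)^k$ indices $\bsa$, so Lemma~\ref{lem_mom}, \eqref{approx} and \eqref{bounded} give
\[
\|D(\cP;\cdot,z)\|_q\le2^{\tau+1}\Bigl(k+(1+\sqrt2)^k\bigl(q(m+1)\bigr)^{k/2}\Bigr).
\]
Since $k+(1+\sqrt2)^k\le4^k$, the theorem follows.
\end{proof}

\begin{remark}
The order two condition is responsible for the factor $\frac12$ in \eqref{bal}, and this factor is what makes the series in \eqref{bounded} converge. For a classical digital net the further digit counts in full, so Lemma~\ref{lem_count} would have $2^{|\bsd|}$ in place of $2^{|\bsd|/2}$ and the series would diverge.
\end{remark}

\end{document}
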